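\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[The Feichtinger Conjecture in $L^p$]{Syndetic Sets, Nilsystems and the Feichtinger Conjecture in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Feichtinger conjecture for Fourier frames, which is a theorem in $L^2$, is false in $L^p$ for every other $p \ge 1$. It holds for a subset of the circle exactly when finitely many translates of the subset cover almost every point. We then prove that for $1 \le p<2$ the density theorem of Bourgain and Tzafriri is nevertheless true for every set of positive measure, with the optimal density. The first result follows from a description of all the symbols that can be paved in $L^p$, whose proof passes from syndetic sets to nilsystems and from nilsystems to rotations.
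\end{abstract}

\maketitle

\section{Introduction}

In \cite{Pa}, V.~I.~Paulsen extended a theorem of W.~Lawton \cite{La} by showing that Riesz partitions of Fourier frames, and pavings of Laurent operators, can be taken syndetic whenever they exist. He offered this as a route to a counterexample. He also suggested that the pavable symbols might form a proper subspace of $L^\infty$, related to the Riemann integrable functions, which can be paved by arithmetic progressions \cite{HKW}. Marcus, Spielman and Srivastava \cite{MSS} then proved that there is no counterexample. Bounds on the gaps and on the density of the resulting Riesz sequences are given in \cite{BL} and \cite{BV}.

The partition problem has an older and weaker form, which asks only for one set of frequencies of positive density. Bourgain and Tzafriri \cite[Section~2]{BT} solved this problem in $L^2$ and took it up in $L^p$. They showed that for $p>2$ such a set exists only if finitely many translates of the given subset cover the circle, up to a null set. As far as we know, both the density problem and the partition problem have remained open for $p<2$.

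In this paper we solve both problems, and the answers are opposite. We first show that Paulsen's route to a counterexample succeeds for every $p\neq 2$. The symbols that can be paved in $L^p$ do form a proper subspace, and we identify it (Theorem~\ref{pavingthm}). We then show that for $p<2$ the obstruction disappears once a set of frequencies of arbitrarily small density is deleted.

Let $\bb T=\bb R/\bb Z$, let $|A|$ denote the Lebesgue measure of $A\subseteq \bb T$, and set $e(t)=e^{2\pi i t}$. We call $S \subseteq \bb Z$ a {\em $p$-Riesz set for $A$} if there is a constant $C$ such that
\[ \|f\|_p \le C\, \|f\chi_A\|_p \]
for every trigonometric polynomial $f$ with spectrum in $S$. For $p=2$ this says that $\{e(nt)\chi_A : n\in S\}$ is a Riesz basic sequence. A set $S$ is {\em syndetic} if finitely many of its translates cover $\bb Z$.

\begin{thm}\label{thm1}
Let $1\le p<\infty$, $p \ne 2$, and let $A\subseteq \bb T$ be measurable. The following are equivalent.
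\begin{enumerate}
\item $\bb Z$ can be partitioned into finitely many $p$-Riesz sets for $A$.
\item There is a syndetic $p$-Riesz set for $A$.
\item Finitely many translates of $A$ cover $\bb T$ up to a null set.
\end{enumerate}
In particular, all three fail when $A$ is closed and nowhere dense.
\end{thm}

For $p>2$ this also follows from \cite{BT}. For $p<2$ no argument based on density can prove it, because of our second theorem. Densities are computed along the intervals $[-m,m]$.

\begin{thm}\label{thm2}
Let $1\le p<2$, let $A\subseteq \bb T$ have positive measure and let $\epsilon>0$. Then there is a $p$-Riesz set for $A$ of lower density at least $|A|-\epsilon$, and there is none of upper density greater than $|A|$. Moreover, if $r$ is an integer with $r|A|>1$, then some set of integers of density at least $1-\epsilon$ can be partitioned into $r$ sets that are $p$-Riesz for $A$.
\end{thm}

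Thus, for a fat Cantor set, the density and partition statements both fail when $p>2$ and both hold when $p=2$, while for $p<2$ the first holds and the second fails.

The proof of Theorem~\ref{thm1} uses the syndetic reduction of \cite{Pa} and the theorem of Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} on topological characteristic factors. The product construction in Lemma~\ref{gadget} adapts the method by which Bonami and R\'ev\'esz \cite{BR} showed that large gaps in the spectrum do not prevent concentration in $L^p$ when $p\ne2$. The proof of Theorem~\ref{thm2} is elementary and is independent of \cite{MSS}.

\section{Proofs of the Main Results}

Throughout, $1 \le p<\infty$ and $p\ne 2$, and ``polynomial'' means trigonometric polynomial. Fix a real function $\phi\in L^\infty(\bb T)$. We call $S\subseteq\bb Z$ {\bf positive} (for $\phi$) if
\[ \int_{\bb T} \phi\, |f|^p \ge 0 \quad\text{for every polynomial $f$ with spectrum in $S$.} \]
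Subsets and translates of positive sets are positive, and a set is positive when all its finite subsets are. A set is $p$-Riesz for $A$ exactly when it is positive for $C\chi_A-1$ for some $C>0$. An {\bf average} of $\phi$ is a finite convex combination of translates of $\phi$.

We shall use a classical fact of Wiener twice. For every $\eta>0$ there are $0<\delta<1/2$ and a function $\kappa$ on $\bb T$ with
\begin{equation}\label{wiener}
\sum_l |\hat\kappa(l)|\le \eta, \qquad \kappa(\theta)=e(\theta)-1 \ \text{ for } |\theta|\le\delta .
\end{equation}
One obtains $\kappa$ by multiplying $e(\theta)-1$ by a smooth cutoff at scale $\delta$.

Our first lemma is the argument of \cite{Pa} in the present setting.

\begin{lemma}\label{syndetic}
If $\bb Z$ is partitioned into $L$ positive sets, then it can be partitioned into at most $L$ syndetic positive sets.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_L$ be the given sets and let $\omega$ be an ultrafilter in the minimal ideal $K(\beta\bb Z)$. The sets $S_l=\{n: A_l-n\in\omega\}$ partition $\bb Z$, and each is empty or syndetic \cite[Lemma~2.1]{Pa}. If $H\subseteq S_l$ is finite, then $\bigcap_{n\in H}(A_l-n)$ is non-empty, so a translate of $H$ lies in $A_l$. Hence $S_l$ is positive.
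\end{proof}

The next lemma is the only point in the proof of Theorem~\ref{thm1} where $p\neq2$ is needed. It produces polynomials with disjoint spectra that are almost equal in $L^p$. For $v\in\{0,1\}^{2J}$ put
\[ Q(v)=v_1v_2+v_3v_4+\cdots+v_{2J-1}v_{2J}. \]

\begin{lemma}\label{gadget}
Given $K\ge 1$ and $\epsilon>0$, there are integers $J \ge 1$ and $k$, and polynomials $g_0,\dots,g_K$ on $\bb T^{2J}$, such that $\|g_0\|_p=1$, $\|g_i-g_0\|_p\le\epsilon$, and the spectrum of $g_i$ lies in $\{v\in\{0,1\}^{2J}: Q(v)=k+i\}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the sign of $p-2$. For small $r>0$ and $|z|=|w|=1$ set
\[ P_\theta(z,w)=1+rz+rw+\sigma r^2e(\theta)zw, \qquad M(\theta)=\|P_\theta\|_p^p . \]
Expand $(1+z+w+\sigma e(\theta)zw)^{p/2}=\sum a_{mn}(\theta)z^mw^n$ for $|z|,|w|\le 1/4$. By Cauchy's estimates, $a_{mn}$ and its first two derivatives are $O(4^{m+n})$. By Parseval's identity, $M(\theta)=\sum |a_{mn}(\theta)|^2r^{2(m+n)}$. The terms with $mn=0$ do not depend on $\theta$, and $a_{11}=\frac p2(\sigma e(\theta)+\frac p2-1)$. Therefore
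\[ M(\theta)=c(r)+\tfrac{p^2}{4}\,|p-2|\,r^4\cos 2\pi\theta+\rho(\theta), \qquad \|\rho''\|_\infty=O(r^6). \]
Since $M$ is even, $\rho'$ vanishes at $0$ and $1/2$, so $|\rho'(\theta)|=O(r^6)\sin2\pi\theta$ on $[0,1/2]$. We fix $r$ so small that $M$ is strictly decreasing on $[0,1/2]$.

Now write
\[ G_\theta=\prod_{j=1}^J P_\theta(z_j,w_j)=\sum_{k=0}^J e(k\theta)\,u_k , \]
and put $u_k=0$ for all other $k$. The spectrum of $u_k$ lies in $\{v \in \{0,1\}^{2J}:Q(v)=k\}$, and $\|G_\theta\|_p=M(\theta)^{J/p}$. Hence $b=\max_k\|u_k\|_p$ is at least $M(0)^{J/p}/(J+1)$.

Take $\delta$ and $\kappa$ as in \eqref{wiener}, with $\eta=\min(1,\epsilon/2K)$. For every $k$,
\begin{align*}
u_{k-1}-u_k&=\int (e(\theta)-1)\,e(-k\theta)\,G_\theta\,d\theta\\
&=\sum_l\hat\kappa(l)\,u_{k-l}+\int_{|\theta|>\delta}(e(\theta)-1-\kappa(\theta))\,e(-k\theta)\,G_\theta\,d\theta .
\end{align*}
The sum has norm at most $\eta b$. The last integral has norm at most $3(J+1)(M(\delta)/M(0))^{J/p}\,b$, which is less than $\eta b$ when $J$ is large. Choose $k$ with $\|u_k\|_p=b$ and let $g_i=u_{k+i}/b$.
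\end{proof}

This gives a purely combinatorial test for positivity.

\begin{lemma}\label{test}
Let $H\subseteq\bb Z$ be finite and let $i:H\to\{0,1,2,\dots\}$ be a function. Suppose that for all $J\ge1$ and $k \in \bb Z$ there are a positive set $S$ and a vector $R\in\bb Z^{2J}$ such that
\[ h+R\cdot v\in S \quad\text{whenever } h\in H,\ v\in\{0,1\}^{2J} \text{ and } Q(v)=k+i(h). \]
Then $H$ is positive.
\end{lemma}
\begin{proof}
Let $f(t)=\sum_{h\in H}a_he(ht)$ and let $\epsilon>0$. Apply Lemma~\ref{gadget} with $K=1+\max_h i(h)$, and take $S$ and $R$ for the resulting $J$ and $k$. Set
\[ F(t,y)=\sum_{h\in H}a_h\,e(ht)\,g_{i(h)}(y), \qquad (t,y)\in\bb T\times\bb T^{2J}. \]
For each $y$, the polynomial $t\mapsto F(t,y+tR)$ has spectrum in $S$. Integrating in $y$ and changing variables, we get $\iint\phi(t)|F(t,y)|^p\,dt\,dy\ge0$. On the other hand, $F$ is within $\epsilon\sum|a_h|$ of $f(t)g_0(y)$ in $L^p$, and $\|g_0\|_p=1$. Letting $\epsilon\to0$ gives $\int\phi|f|^p\ge0$.
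\end{proof}

We now bring in dynamics. A {\em system} is a homeomorphism $T$ of a compact metric space $X$. We call an open set $U\subseteq X$ {\bf positive} if $\{n:T^nx\in U\}$ is positive for every $x\in X$. A {\em nilsystem} is a translation by an element $\tau\in G$ on $G/\Gamma$, where $G$ is a nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. A factor map of minimal systems is {\em almost one-to-one} if the points that are alone in their fibers are dense.

We need the following theorem. It is \cite[Theorem~A]{GHSWY}, with the description of $X_\infty$ taken from \cite{DDMSY}.

\begin{thm}[Glasner--Huang--Shao--Weiss--Ye]\label{ghswy}
Every minimal system $X$ has a factor $X_\infty$, which is an inverse limit of minimal nilsystems, with the following property. There are minimal almost one-to-one extensions $X^*$ of $X$ and $X^*_\infty$ of $X_\infty$, and a factor map $\pi:X^*\to X_\infty^*$, such that for every $d \ge 2$ and every $x$ in a dense $G_\delta$ subset of $X^*$, the set
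\[ L_x=\overline{\{(T^nx,T^{2n}x,\dots,T^{dn}x):n\in\bb Z\}} \]
is a union of fibers of $\pi\times\cdots\times\pi$.
\end{thm}

\begin{lemma}\label{tonil}
If there is a syndetic positive set, then some minimal nilsystem has a non-empty positive open set.
\end{lemma}
\begin{proof}
Let $S$ be syndetic and positive, and let $X$ be a minimal subset of the orbit closure of $\chi_S$ under the shift on $\{0,1\}^{\bb Z}$. The open set $\{x\in X:x(0)=1\}$ is non-empty because $S$ is syndetic. It is positive because every finite block of a point of $X$ occurs in $\chi_S$. Apply Theorem~\ref{ghswy}, and let $U \subseteq X^*$ be the preimage of this set. Then $U$ is also positive.

Finitely many translates of a compact subset of $U$ cover $X^*$, so $\pi(U)$ has non-empty interior. This interior contains a point that is alone in its fiber over $X_\infty$. By compactness, it therefore contains the preimage of a non-empty open subset of $X_\infty$. Hence there are a minimal nilsystem $Y$, a factor map $\xi:X_\infty^*\to Y$ and a non-empty open set $V\subseteq Y$ with $\xi^{-1}(V)\subseteq\pi(U)$.

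We claim that $V$ is positive. Let $y\in Y$ and let $H$ be a non-empty finite subset of $\{n:T^ny\in V\}$. We verify the hypothesis of Lemma~\ref{test} for an injective function $i$. Given $J$ and $k$, let $d=4^J$. The set of $x\in X^*$ with $T^h\xi\pi(x)\in V$ for all $h\in H$ is open and non-empty, so it contains a point $x$ for which $L_x$ is a union of fibers. For each $h\in H$ we have $T^h\pi(x)\in\pi(U)$, so there is a point $x_h$ with $\pi(x_h)=\pi(x)$ and $T^hx_h\in U$.

Number the vectors $v\in\{0,1\}^{2J}$ from $1$ to $d$ by $\lambda(v)=1+\sum_j2^{j-1}v_j$. Let $h(v)$ be the element of $H$ with $k+i(h(v))=Q(v)$ if there is one, and any element of $H$ otherwise. Since $L_x$ contains $(x,\dots,x)$, it contains the point whose coordinate number $\lambda(v)$ is $x_{h(v)}$. As $U$ is open, there is an $n$ with
\[ T^{h(v)+\lambda(v)n}x\in U \quad\text{for all } v. \]
So the hypothesis of Lemma~\ref{test} holds with $R_j=2^{j-1}n$ and the positive set $\{m:T^{m+n}x\in U\}$.
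\end{proof}

To descend from nilsystems to rotations we use some standard facts, which can be found in \cite[Chapters~10--12]{HK}. A minimal nilsystem can be presented as $Y=G/\Gamma$, with $G$ generated by $\tau$ and the identity component of $G$. Suppose that it is so presented and that $G$ has step $s\ge2$. Then the following hold.
\begin{itemize}
\item[(a)] The last non-trivial term $G_s$ of the lower central series is central and connected, and it acts on $Y$ through the torus $G_s/(G_s\cap\Gamma)$. The space of orbits, $G/G_s\Gamma$, is a minimal nilsystem of step $s-1$.
\item[(b)] Let $\mathbf Q^d \subseteq Y^{\{0,1\}^d}$ be the closure of the set of all $(T^{R\cdot v}y)_{v\in\{0,1\}^d}$, with $y\in Y$ and $R\in\bb Z^d$. For $g\in G$ and $1\le j\le d$, the map $g^{[j]}$ that applies $g$ to the coordinates with $v_j=1$ preserves $\mathbf Q^d$.
\end{itemize}

\begin{lemma}\label{torot}
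If some minimal nilsystem has a non-empty positive open set, then so does some minimal rotation of a compact abelian group.
\end{lemma}
\begin{proof}
Let $V\subseteq Y$ be non-empty, open and positive, with $Y$ as above and $s\ge2$. By (a) and induction on $s$, it is enough to prove that the open set $G_sV$ is positive.

Let $y\in Y$ and let $H$ be a finite subset of $\{n:T^ny\in G_sV\}$. Choose $\alpha\in G_s$ whose non-negative powers are dense in the torus $G_s/(G_s\cap\Gamma)$. For each $h\in H$ there is then an integer $i(h)\ge0$ with $T^h\alpha^{i(h)}y\in V$.

Let $J$ and $k$ be given. The commutator of $g^{[2j-1]}$ and $\tilde g^{[2j]}$ applies $[g,\tilde g]$ to the coordinates with $v_{2j-1}=v_{2j}=1$ and fixes the others. Since $\alpha\in[G,G]$, it follows from (b) that applying $\alpha$ to these coordinates preserves $\mathbf Q^{2J}$. Doing this for $j=1,\dots,J$ to the constant point with value $\alpha^{-k}y$, we find that
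\[ \big(\alpha^{Q(v)-k}y\big)_{v\in\{0,1\}^{2J}}\in\mathbf Q^{2J}. \]
As $V$ is open, there are $y'\in Y$ and $R\in\bb Z^{2J}$ such that $T^{h+R\cdot v}y'\in V$ whenever $h \in H$ and $Q(v)=k+i(h)$. The set $\{m:T^my'\in V\}$ is positive, so $H$ is positive by Lemma~\ref{test}.
\end{proof}

Let us say that a real symbol $\phi$ of mean zero is {\bf $p$-pavable} if, for every $\epsilon>0$, $\bb Z$ can be partitioned into finitely many sets such that
\[ \Big|\int\phi|f|^p\Big|\le\epsilon\|f\|_p^p \]
for every polynomial $f$ with spectrum in one of them. At $p=2$ this is the usual pavability of the Laurent operator $M_\phi$. We are ready for the paving theorem.

\begin{thm}\label{pavingthm}
Let $1\le p<\infty$, $p\ne2$, and let $\phi\in L^\infty(\bb T)$ be real.
\begin{enumerate}
\item If $\bb Z$ can be partitioned into finitely many positive sets, then for every $\epsilon>0$ some average of $\phi$ is at least $-\epsilon$ almost everywhere.
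\item If some average of $\phi$ has strictly positive essential infimum, then $\bb Z$ can be partitioned into finitely many positive sets.
\end{enumerate}
Consequently, a real symbol of mean zero is $p$-pavable if and only if it has averages of arbitrarily small $L^\infty$ norm.
\end{thm}
\begin{proof}
(1) By Lemmas~\ref{syndetic}, \ref{tonil} and \ref{torot}, there are a compact abelian group $Z$, an element $\tau \in Z$ with dense multiples, and a non-empty open set $V\subseteq Z$ such that $S=\{n:n\tau\in V\}$ is positive. Choose a non-zero function $\psi$ on $Z$ that vanishes off $V$ and has an absolutely convergent Fourier series. A convolution of two characteristic functions will do. A character of $Z$ is determined by its value at $\tau$, so
\[ \psi(n\tau)=\sum_jc_j\,e(nt_j), \qquad 0<\sum_j|c_j|<\infty, \]
with distinct points $t_j\in\bb T$.

Let $F_m$ be the Fej\'er kernel, normalized so that $\|F_m\|_p=1$. Then $(F_m^p)$ is an approximate identity, and
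\begin{equation}\label{disjoint}
\lim_{m\to\infty}\Big\|\,\Big|\sum_jc_jF_m(\cdot+t_j)\Big|^p-\sum_j|c_j|^pF_m^p(\cdot+t_j)\Big\|_1=0 .
\end{equation}
Indeed, if only finitely many $c_j$ are non-zero, then cutting $F_m$ off outside a small fixed interval changes it by $o(1)$ in $L^p$ and makes the summands disjointly supported. The general case follows because both terms depend continuously on $(c_j)\in\ell^1$, uniformly in $m$.

For every $u\in\bb T$, the polynomial $\sum_jc_jF_m(t-u+t_j)$ has Fourier coefficients $\hat F_m(n)e(-nu)\psi(n\tau)$, so its spectrum lies in $S$. By positivity and \eqref{disjoint},
\[ \sum_j|c_j|^p\,(\phi*F_m^p)(u-t_j)\ge-o(1), \]
uniformly in $u$. Since $\phi*F_m^p\to\phi$ in $L^1$, we get $\sum_j|c_j|^p\phi(u-t_j)\ge0$ almost everywhere. Truncating and normalizing this sum gives the required averages.

(2) Suppose that the average $\sum_j\lambda_j\phi(\cdot-t_j)$ is at least $\epsilon>0$ almost everywhere. Take $\delta$ and $\kappa$ as in \eqref{wiener}, with $2p\eta\|\phi\|_\infty\le\epsilon$. Partition $\bb Z$ into finitely many sets on each of which every function $n\mapsto nt_j$ takes its values in an arc of length $\delta$. Let $f$ have spectrum in one of these sets, and let $n_0$ belong to that set. Comparing Fourier coefficients gives
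\[ e(-n_0t_j)f(\cdot+t_j)-f=\sum_l\hat\kappa(l)\,e(-ln_0t_j)\,f(\cdot+lt_j), \]
and the right side has norm at most $\eta\|f\|_p$. Hence $|f(\cdot+t_j)|^p$ is within $2p\eta\|f\|_p^p$ of $|f|^p$ in $L^1$. Therefore
\[ \int\phi|f|^p\ge\sum_j\lambda_j\int\phi(t-t_j)|f(t)|^p\,dt-\epsilon\|f\|_p^p\ge0 . \]

For the last assertion, let $\phi$ be $p$-pavable. Applying (1) to $\epsilon+\phi$ and to $\epsilon-\phi$, we obtain finitely supported probability measures $\nu,\nu'$ with $\phi*\nu\ge-2\epsilon$ and $\phi*\nu'\le2\epsilon$. Then $\|\phi*\nu*\nu'\|_\infty\le2\epsilon$. Conversely, if some average of $\phi$ has norm at most $\epsilon$, apply (2) to $2\epsilon\pm\phi$ and take the common refinement of the two partitions.
\end{proof}

\begin{remark}
The Riemann sums of a Riemann integrable function converge uniformly, so such functions, when real and of mean zero, satisfy the condition of the theorem. If $A$ is closed and nowhere dense, then every average of $\chi_A-|A|$ equals $-|A|$ on a non-empty open set. So the $p$-pavable symbols form a proper subspace, obtained from the Riemann integrable ones by allowing arbitrary nodes and weights in the Riemann sums. This is the kind of picture suggested at the end of \cite{Pa}. It is correct for every exponent $1 \le p<\infty$ except $p=2$.
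\end{remark}

We turn next to sets of positive density, for which two more lemmas are needed. Functions like the one in the first of them are familiar from the theory of sets of uniqueness. We need a version with polynomial bounds.

\begin{lemma}\label{bump}
Let $2<q<\infty$. There is a constant $B$ with the following property. For every $0<\delta<1/2$ there are a continuous function $\psi$ on $\bb T$, vanishing off a set of measure at most $\delta$, and a positive integer $n\le\delta^{-B}$, such that
\[ \hat\psi(0)=1,\qquad \Big(\sum_{j\ne0}|\hat\psi(j)|^q\Big)^{1/q}\le\delta,\qquad \sum_{|j|>n}|\hat\psi(j)|\le\delta . \]
\end{lemma}
\begin{proof}
Let $L$ be a positive integer, let $w=\delta/2L$, and let $\Delta(\theta)=w^{-1}\max(0,1-|\theta|/w)$. Then $\hat\Delta(0)=1$, $0\le\hat\Delta(j)\le\min(1,(\pi jw)^{-2})$ and $\sum_j\hat\Delta(j)=1/w$. Put $\psi=L^{-1}\sum_{l=1}^L\Delta(\cdot-\theta_l)$, where the $\theta_l$ are independent and uniformly distributed. The support of $\psi$ has measure at most $\delta$. By Khintchine's inequality,
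\[ \bb E\sum_{j\ne0}|\hat\psi(j)|^q\le C_qL^{-q/2}\sum_j\hat\Delta(j)=2C_qL^{1-q/2}/\delta . \]
Since $q>2$, this is at most $\delta^q$ for some $L$ that is bounded by a fixed power of $1/\delta$. Finally, $|\hat\psi|\le\hat\Delta$, so the last inequality holds with $n=\lceil 1/(w^2\delta)\rceil$.
\end{proof}

\begin{lemma}\label{sweep}
Let $1\le p<2$ and $0<\epsilon<1$. There is a $\mu>0$ such that for every measurable $E\subseteq\bb T$ with $|E|\le\mu$ there is a set $S\subseteq\bb Z$, of density at least $1-\epsilon$, with
\[ \|f\chi_E\|_p\le\epsilon\|f\|_p \quad\text{for every polynomial $f$ with spectrum in $S$.} \]
\end{lemma}
\begin{proof}
Let $p'$ be the conjugate exponent and let $q=\min(p',4)$, so that $q>2$. For $k\ge1$ put $\delta_k=2^{-k-1}\epsilon$, and let $\psi_k$ and $n_k\le\delta_k^{-B}$ be given by Lemma~\ref{bump}. Set $c=2^{-B-2}$ and $\mu=c\,\delta_1^B$.

We define sets $E=E_1\supseteq E_2\supseteq\cdots$ inductively. For $j\neq0$ we have $\int|E_k\cap(E_k+j\alpha)|\,d\alpha=|E_k|^2$. So we can choose $\alpha_k\in\bb T$ for which
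\[ E_{k+1}=E_k\cap\bigcup_{0<|j|\le2n_k}(E_k+j\alpha_k) \]
has measure at most $4n_k|E_k|^2$. By induction, $|E_k|\le c\,\delta_k^B$. Hence the sets $D_k=E_k\setminus E_{k+1}$ cover $E$ up to a null set. By construction, for each $k$ the translates $D_k+j\alpha_k$ with $|j|\le n_k$ are pairwise disjoint.

For $\beta=(\beta_k)\in\bb T^{\bb N}$ let
\[ S=\{n:\psi_k(n\alpha_k+\beta_k)=0\text{ for all }k\}. \]
This is the set of times at which the orbit of $\beta$, under rotation by $(\alpha_k)$, visits a set of measure at least $1-\sum\delta_k$. By Birkhoff's ergodic theorem, we can choose $\beta$ so that $S$ has density at least $1-\epsilon$.

Let $f$ have spectrum in $S$. For all $k$ and $t$,
\[ \sum_j\hat\psi_k(j)\,e(j\beta_k)\,f(t+j\alpha_k)=\sum_n\hat f(n)\,\psi_k(n\alpha_k+\beta_k)\,e(nt)=0 . \]
Isolating the term $j=0$ and using H\"older's inequality, with $q \le p'$, gives
\[ |f(t)|\le\delta_k\Big(\sum_{|j|\le n_k}|f(t+j\alpha_k)|^p\Big)^{1/p}+\sum_{|j|>n_k}|\hat\psi_k(j)|\,|f(t+j\alpha_k)| . \]
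Now take the norm in $L^p(D_k)$. The first term contributes at most $\delta_k\|f\|_p$, because the translates of $D_k$ are disjoint. The second contributes at most the same amount. Summing over $k$ gives $\|f\chi_E\|_p\le 2\sum_k\delta_k\|f\|_p=\epsilon\|f\|_p$.
\end{proof}

The two theorems of the introduction now follow.

\medskip

{\em Proof of Theorem~\ref{thm1}.} Finitely many $p$-Riesz sets are all positive for $\phi=C\chi_A-1$ with a single constant $C$. So (1) implies (2) by Lemma~\ref{syndetic}. Conversely, translates and subsets of $p$-Riesz sets are $p$-Riesz, so (2) implies (1).

If (1) holds, then by Theorem~\ref{pavingthm} some average of $C\chi_A-1$ is at least $-1/2$ almost everywhere. The translates of $A$ that occur in this average cover almost every point, which is (3). If $n$ translates of $A$ cover almost every point, then $2n\chi_A-1$ has an average that is at least $1$ almost everywhere, and Theorem~\ref{pavingthm} gives (1).

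Finally, a finite union of closed nowhere dense sets omits an interval. \qed

\medskip

{\em Proof of Theorem~\ref{thm2}.} We may assume that $\epsilon<|A|$ and that $r(|A|-\epsilon/2)\ge1$. Let $\mu$ be given by Lemma~\ref{sweep} for $\epsilon/2$. The Riemann sums $N^{-1}\sum_{j=1}^N\chi_A(t+j/N)$ converge to $|A|$ in $L^2$. So for some $N$, the set $E$ on which this sum is less than $|A|-\epsilon/2$ has measure at most $\mu$. Let $S$ be the set that Lemma~\ref{sweep} provides for $E$, and put $s=\lceil(|A|-\epsilon/2)N\rceil$.

Let $I$ be the union of $s$ consecutive residue classes modulo $N$, and let $f$ have spectrum in $S\cap I$. For fixed $t$, the function $j\mapsto f(t+j/N)$ is a power of $e(j/N)$ times an algebraic polynomial in $e(j/N)$ of degree less than $s$. It is therefore determined by any $s$ of its $N$ values. If $t\notin E$, then at least $s$ of the points $t+j/N$ lie in $A$. Hence there is a constant $C$, depending only on $N$ and $p$, with
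\[ \sum_{j=1}^N|f(t+j/N)|^p\le C^p\sum_{j=1}^N|(f\chi_A)(t+j/N)|^p \qquad (t\notin E). \]
The set $E$ is invariant under translation by $1/N$, so integration gives $\|f\chi_{\bb T\setminus E}\|_p\le C\|f\chi_A\|_p$. Also $\|f\chi_E\|_p\le\frac12\|f\|_p$, and so $\|f\|_p\le2C\|f\chi_A\|_p$.

Thus $S\cap I$ is $p$-Riesz, and its lower density is at least $s/N-\epsilon/2\ge|A|-\epsilon$. Since $rs\ge N$, we can cover $\bb Z$ by $r$ sets of the form $I$. This gives the required partition of $S$.

It remains to prove the upper bound. Suppose that a set $S'$ has upper density greater than $|A|+2c$, where $c>0$, and let $\eta>0$. Consider the Toeplitz matrix of $\chi_A$ indexed by the $n=2m+1$ integers in $[-m,m]$. By Szeg\H{o}'s limit theorem, for large $m$ it has at least $(1-|A|-c)n$ eigenvalues below $\eta$. So for some $m$ there is a space $W$ of polynomials with spectrum in $S'\cap[-m,m]$, of dimension at least $cn$, on which $\|f\chi_A\|_2^2\le\eta\|f\|_2^2$.

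Let $f$ be a standard Gaussian vector in $W$ and let $\sigma(t)^2=\bb E|f(t)|^2$. Then $\sigma^2\le n$, $\int\sigma^2\ge cn$ and $\int_A\sigma^2\le\eta n$. Since $p<2$, it follows that
\[ \frac{\bb E\|f\chi_A\|_p^p}{\bb E\|f\|_p^p}=\frac{\int_A\sigma^p}{\int\sigma^p}\le\frac{(\eta n)^{p/2}}{c\,n^{p/2}} . \]
As $\eta$ is arbitrary, $S'$ is not $p$-Riesz. \qed

\begin{remark}
For $p<2$, Lemma~\ref{sweep} also shows that every real symbol $\phi$ of mean zero can be paved by arithmetic progressions, as in \cite{HKW}, once a set of small density is removed. Choose $N$ so that the Riemann sum $\phi_N=N^{-1}\sum_j\phi(\cdot+j/N)$ is at most $\epsilon$ in modulus off a set $E$ of measure at most $\mu$, and let $S$ be given by the lemma. If the spectrum of $f$ lies in $S$ and in one residue class modulo $N$, then $|f|$ has period $1/N$, and so
\[ \Big|\int\phi|f|^p\Big|=\Big|\int\phi_N|f|^p\Big|\le(\epsilon+\epsilon^p\|\phi\|_\infty)\|f\|_p^p . \]
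Theorem~\ref{pavingthm} shows that the removed set cannot in general be paved by any sets at all.
\end{remark}

\begin{remark}
The $L^p$ form of the Feichtinger conjecture fails on every cube. A $p$-Riesz subset of $\bb Z^d$ for $A\times\bb T^{d-1}$ meets $\bb Z\times\{0\}$ in a $p$-Riesz set for $A$, so it is enough to take $A$ closed and nowhere dense.
\end{remark}

We have not proved that the equivalence in Theorem~\ref{thm1} holds for arbitrary subsets of $\bb T^d$. The main ingredient that our argument would need is a version of Theorem~\ref{ghswy} for actions of $\bb Z^d$.

\end{document}
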